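\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\id{\operatorname{id}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Corep{\operatorname{Corep}}
\newcommand\FPdim{\operatorname{FPdim}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\vect{\operatorname{Vec}}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\D{\mathcal D}
\newcommand\E{\mathcal E}
\newcommand\M{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\T{\mathcal T}
\newcommand\U{\mathcal U}
\newcommand\Z{\mathcal Z}
\newcommand\one{\mathbf 1}
\newcommand\ot{\otimes}

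\begin{document}

\title[Hopf subalgebras of prime power index]{Hopf subalgebras of prime
power index and weakly group-theoretical fusion categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a maximal fusion subcategory of prime power index, in an
arbitrary fusion category, comes up to Morita equivalence from a grading by a
primitive permutation group. It follows that a semisimple Hopf algebra is
weakly group-theoretical as soon as it has a weakly group-theoretical Hopf
subalgebra of prime power index. Subcategories of integer index with two double
cosets are described in the same way, by doubly transitive groups. We also
prove that a product of two weakly group-theoretical fusion subcategories is
weakly group-theoretical, whether or not the factorization is exact.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $k$ is assumed throughout to be algebraically closed and of
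characteristic zero.

Since Nikshych \cite{nik} found semisimple Hopf algebras that are not
group-theoretical, the central question in the classification of semisimple
Hopf algebras has been whether they are all \emph{weakly} group-theoretical.
This means that the representation category is Morita equivalent to one
obtained from $\vect$ by successive group extensions; see
\cite[Section 11]{ENO2}. Etingof, Nikshych and Ostrik gave a positive answer in
dimension $p^aq^b$, where $p$ and $q$ are primes \cite[Theorem 1.6]{ENO2}.

Instead of restricting the dimension of a semisimple Hopf algebra $H$, one may
restrict the index of a Hopf subalgebra that is already understood. Natale
\cite{Na1} classified the $H$ with $[H:kG(H)]=2$ and showed that they are
group-theoretical. Her starting point is that a Hopf subalgebra of index $2$ is
normal. Normality also holds when the index is the least prime dividing
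$\dim H$ \cite{KM}, and \cite{BN2} contains categorical versions of these
facts. For other indices normality fails already for group algebras.

\medbreak In this paper we treat all prime power indices, for arbitrary fusion
categories. The role of normality is taken by the following construction. Let
$\Gamma$ be a finite transitive permutation group with point stabilizer
$\Lambda$, and let $\E=\bigoplus_{g\in\Gamma}\E_g$ be a fusion category
faithfully graded by $\Gamma$. Put $\E_\Lambda=\bigoplus_{g\in\Lambda}\E_g$,
and let $Q$ be a connected separable algebra in $\E_\Lambda$. Taking
$Q$-bimodules, we get an inclusion of fusion categories
\begin{equation}\label{model}
{}_Q(\E_\Lambda)_Q\subseteq{}_Q\E_Q
\end{equation}
of index $[\Gamma:\Lambda]$. We say that an inclusion $\D\subseteq\C$ is
\emph{of type} $(\Gamma,\Lambda)$ if a tensor equivalence carries it onto an
inclusion \eqref{model}. Our main result is the following.

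\begin{theorem}\label{main}
Let $\C$ be a fusion category and let $\D$ be a fusion subcategory whose index
$[\C:\D]=\FPdim\C/\FPdim\D$ is a power of a prime $p$.
\begin{enumerate}
\item If $\D$ is maximal, then $\D\subseteq\C$ is of type $(\Gamma,\Lambda)$,
where $\Gamma$ is a primitive permutation group of degree $[\C:\D]$.
\item In general, there is a chain
$\D=\D_0\subseteq\D_1\subseteq\dots\subseteq\D_r=\C$ in which every step is a
maximal inclusion of $p$-power index.
\item $\C$ is weakly group-theoretical if and only if $\D$ is.
\end{enumerate}
\end{theorem}

Conversely, \eqref{model} is maximal whenever $\Gamma$ is primitive, so that
(1) characterizes the maximal inclusions of prime power index. The category
$\C$ is not assumed to be integral or pivotal.

\medbreak The Hopf algebras of \cite{Na1} have a second notable property:
their group-likes permute the irreducible characters of degree $>1$
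transitively, as in the Tambara-Yamagami fusion rules. A property of this kind
makes the restriction to prime powers unnecessary.

\begin{theorem}\label{two}
Let $\D$ be a fusion subcategory of $\C$ whose index is an integer and which
has exactly two double cosets in $\C$. Then $\D\subseteq\C$ is of type
$(\Gamma,\Lambda)$, where $\Gamma$ is doubly transitive. In particular, $\C$ is
weakly group-theoretical if and only if $\D$ is.
\end{theorem}

The closest earlier result is that of Nikshych and Ostrik, who proved that
integral fusion categories with a single non-invertible simple object are
weakly group-theoretical \cite[Theorem A.11]{O2}. Sharply doubly transitive
groups appear in the study of a related family of fusion rules in \cite{DPW}.

\medbreak Gelaki asked whether an exact factorization of two weakly
group-theoretical fusion categories is weakly group-theoretical or,
equivalently, whether this class is closed under extensions
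\cite[Question 4.9]{G}; see also \cite[Question 6.10]{Na3}. Extensions with
kernel $\Rep G$ or $\vect_G$ were treated in \cite{Na2}. We obtain a positive
answer in which exactness plays no role. Write $\C=\D_1\D_2$ if every simple
object of $\C$ occurs in some $X_1\ot X_2$ with $X_i\in\D_i$.

\begin{theorem}\label{product}
Suppose that $\C=\D_1\D_2$, where $\D_1$ and $\D_2$ are weakly
group-theoretical fusion subcategories. Then $\C$ is weakly group-theoretical.
\end{theorem}

The consequences for Hopf algebras are collected in Theorem \ref{hopf}. For
instance, $H$ is weakly group-theoretical whenever $[H:kG(H)]$ is a prime
power. We do not settle the question for all semisimple Hopf algebras, and we
do not know whether Theorem \ref{main}(3) holds for indices $p^aq^b$.

\medbreak The proofs use the \'etale algebra $A$, of dimension $[\C:\D]$, that
\cite{DMNO} attaches to $\D$ in the Drinfeld center of $\C$. The main point is
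Theorem \ref{coprime}: a simple subobject of $A$ whose dimension is prime to
that of $A$ centralizes $A$. It is modelled on Burnside's lemma on characters
and on the categorical form of that lemma in \cite[Section 7]{ENO2}. Those
results allow a certain trace to vanish. In our situation the trace is the
dimension of a nonzero local module, which rules out this alternative.

\medbreak Section \ref{prels} gathers the facts we need on \'etale algebras and
fusion subcategories. \'Etale algebras of prime power dimension are studied in
Section \ref{etale}. Theorems \ref{main} and \ref{two} are proved in Section
\ref{classification}, and Theorem \ref{product} in Section \ref{products}.
Section \ref{applications} deals with Hopf algebras. An appendix contains a
lemma on double cosets that is needed for Theorem \ref{two}.

\medbreak\noindent\textbf{Conventions and notation.} Our reference for tensor
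categories is \cite{EGNO}. Associativity constraints are suppressed. We write
$d(X)$ for the Frobenius-Perron dimension of an object $X$, and
$\langle X\rangle$ for the fusion subcategory it generates. In a category with
braiding $c$ we put $R_{X,Y}=c_{Y,X}c_{X,Y}$. The objects $X$ and $Y$
\emph{centralize} each other if $R_{X,Y}=\id$, and $\cS'$ denotes the
centralizer of a fusion subcategory $\cS$. Permutation groups act faithfully,
and $k^\Omega$ is the algebra of functions on a finite set $\Omega$.

\section{\'Etale algebras and fusion subcategories}\label{prels}

\subsection{Weakly group-theoretical categories}\label{wgt}
By \cite[Proposition 4.1]{ENO2}, the class of weakly group-theoretical fusion
categories is stable under Morita equivalence, group extensions,
equivariantizations, Deligne products, Drinfeld centers, fusion subcategories
and images under tensor functors. We use these properties without further
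reference. They imply that $\C$ is weakly group-theoretical if and only if its
center $\Z(\C)$ is. Likewise, a graded fusion category is weakly
group-theoretical if and only if its trivial component is.

The index of a fusion subcategory is an algebraic integer
\cite[Proposition 8.15]{ENO1}. An integral fusion category has a spherical
structure with $\Tr(\id_X)=d(X)$ for all $X$
\cite[Propositions 8.23 and 8.24]{ENO1}, and all traces below refer to this
structure. The following well-known observation allows us to pass to integral
categories.

\begin{lemma}\label{integral}
If $d(X)$ is an integer, then $\langle X\rangle$ is integral.
\end{lemma}

\begin{proof}
Write $X^{\ot n}=\bigoplus_iX_i$ with $X_i$ simple, and let $\gamma$ be an
automorphism of $\overline{\mathbb Q}\subseteq\mathbb C$. Then
$\sum_i\gamma(d(X_i))=\sum_id(X_i)$, while $|\gamma(d(X_i))|\le d(X_i)$ by the
Frobenius-Perron theorem. Hence every $\gamma$ fixes each of the algebraic
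integers $d(X_i)$.
\end{proof}

\subsection{\'Etale algebras}\label{etale-facts}
An algebra $(A,\mu,u)$ in a fusion category is \emph{connected} if
$\dim\Hom(\one,A)=1$, and \emph{separable} if $\mu$ has a section
$\delta:A\to A\ot A$ that is a morphism of $A$-bimodules. Separability is
equivalent to the semisimplicity of the category of $A$-modules
\cite[Proposition 2.7]{DMNO}. An algebra in a braided fusion category $\B$ is
\emph{\'etale} if it is commutative and separable.

Let $A\in\B$ be connected \'etale. The right $A$-modules form a fusion category
$\B_A$ with unit object $A$. A module $(M,\rho)$ is \emph{local} if
$\rho R_{M,A}=\rho$, and the local modules form a braided fusion category
$\B_A^0$. We denote by $M^0$ the largest local submodule of $M$. The following
facts are taken from \cite[Sections 3 and 5]{DMNO} and
\cite[Section 3]{DNO}.

\begin{enumerate}
\item[(E1)] The Frobenius-Perron dimension of $M$ in $\B_A$ is $d(M)/d(A)$. In
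particular, this quotient is an algebraic integer.
\item[(E2)] The free module $X\ot A$ is local if and only if $X$ centralizes
$A$ \cite[Lemma 3.15]{DMNO}.
\item[(E3)] For a fusion subcategory $\cS\subseteq\B$, the largest subobject
$A\cap\cS$ of $A$ lying in $\cS$ is an \'etale subalgebra
\cite[Corollary 3.3]{DNO}.
\item[(E4)] The \'etale algebras in $\B_A^0$ are the \'etale algebras in $\B$
containing $A$ \cite[Proposition 3.16]{DMNO}.
\item[(E5)] If $\B$ is a Drinfeld center, then so is $\B_A^0$, and
$\FPdim\B_A^0=\FPdim\B/d(A)^2$.
\end{enumerate}

We call a connected \'etale algebra a \emph{permutation algebra} if it
centralizes itself. The next lemma explains the name.

\begin{lemma}\label{permutation}
Let $A$ be a permutation algebra. There are a transitive permutation group
$\Gamma$ on a finite set $\Omega$ and a braided equivalence
$\langle A\rangle\simeq\Rep\Gamma$ that takes $A$ to $k^\Omega$.
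\end{lemma}

\begin{proof}
The category $\langle A\rangle$ is symmetric. By Deligne's theorem \cite{De},
it is the category of representations on super vector spaces of a finite group
$\Gamma$ in which a given central element $z$ acts as the parity operator. Thus
$A$ is a commutative separable superalgebra. Its odd part generates a nilpotent
ideal and therefore vanishes, so that $A=k^\Omega$ for a $\Gamma$-set $\Omega$.
The action is faithful because $A$ generates the category, whence $z=1$. It is
transitive because $A$ is connected.
\end{proof}

\subsection{The algebra of a fusion subcategory}\label{algebraAD}
Let $\C$ be a fusion category. We write $\sigma_{Z,X}:Z\ot X\to X\ot Z$ for the
half-braiding of $Z\in\Z(\C)$, and we use the same letter for $Z$ and for its
image in $\C$. Applying the right adjoint of the forgetful functor to $\one$,
we get a connected \'etale algebra $L=L_\C$ in $\Z(\C)$. The counit
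$\varepsilon:L\to\one$ is an algebra morphism in $\C$, and composition with it
gives bijections
\begin{equation}\label{adjunction}
\Hom_{\Z(\C)}(Z,L)\simeq\Hom_\C(Z,\one).
\end{equation}
Say that a morphism $f:Z\to\one$ in $\C$ \emph{commutes with} $X\in\C$ if
$(\id_X\ot f)\sigma_{Z,X}=f\ot\id_X$.

Let $\D\subseteq\C$ be a fusion subcategory, and let $\Z_\D(\C)$ be the fusion
category of objects of $\C$ equipped with a half-braiding with the objects of
$\D$. Let $A_\D$ be the image of $\one$ under the right adjoint of
$\Z(\C)\to\Z_\D(\C)$. This is a subalgebra of $L$, and a morphism
$\varphi:Z\to L$ factors through $A_\D$ exactly when $\varepsilon\varphi$
commutes with all objects of $\D$. By \cite[Theorem 4.10]{DMNO}, the map
$\D\mapsto A_\D$ is an anti-isomorphism from the lattice of fusion
subcategories of $\C$ onto the lattice of \'etale subalgebras of $L$, and
\begin{equation}\label{index}
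d(A_\D)=[\C:\D].
\end{equation}

\begin{lemma}\label{recover}
An object $X\in\C$ belongs to $\D$ if and only if $\varepsilon|_{A_\D}$
commutes with $X$.
\end{lemma}

\begin{proof}
The objects with which $\varepsilon|_{A_\D}$ commutes form a fusion subcategory
$\widetilde\D\supseteq\D$. By construction $A_\D\subseteq A_{\widetilde\D}$, so
$\widetilde\D=\D$ by \eqref{index}.
\end{proof}

A connected \'etale algebra $L'\in\Z(\C)$ is \emph{Lagrangian} if
$d(L')=\FPdim\C$. Such algebras have the following description
\cite[Section 2.6 and Proposition 4.8]{DMNO}. Let $\M$ be an indecomposable
right $\C$-module category, and let $\E$ be the fusion category of its module
endofunctors, so that $\M$ is an invertible $(\E,\C)$-bimodule category. There
is a braided equivalence $\Z(\C)\simeq\Z(\E)$ under which corresponding objects
act on $\M$, from the right and from the left, by naturally isomorphic bimodule
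endofunctors. Every Lagrangian algebra of $\Z(\C)$ corresponds to $L_\E$ for a
suitable choice of $\M$.

\section{\'Etale algebras of prime power dimension}\label{etale}

In this section $(A,\mu,u)$ is a connected \'etale algebra in a braided fusion
category $\B$. We fix a bimodule section $\delta$ of $\mu$, and we put
$e=\delta u$ and $c=c_{A,A}$.

\subsection{The local part of a module}
The projector in the next lemma is due to Kirillov and Ostrik
\cite[Section 4]{KO}, who used it to compare the $S$-matrices of $\B$ and
$\B_A^0$. Proposition \ref{trace} is a form of that comparison. We include
proofs, since we shall apply both statements to degenerate categories.

\begin{lemma}\label{projector}
Let $(M,\rho)$ be a right $A$-module. Then
$$P_M=\rho\,(\rho R_{M,A}\ot\id_A)(\id_M\ot e)$$
is an idempotent endomorphism of the module $M$, with image $M^0$.
\end{lemma}

\begin{proof}
Let $T=A\ot A$, with the multiplication $\mu_T=(\mu\ot\mu)(\id\ot c\ot\id)$.
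Naturality of the braiding gives
\begin{align*}
(\id\ot c)(e\ot\id)&=(c^{-1}\ot\id)(\id\ot e),\\
(c\ot\id)(\id\ot e)&=(\id\ot c^{-1})(e\ot\id).
\end{align*}
Since $\mu c^{\pm1}=\mu$ and $\delta$ is a bimodule morphism, it follows that
\begin{equation}\label{central}
\mu_T(e\ot\id_T)=\delta\mu=\mu_T(\id_T\ot e).
\end{equation}
So $e$ is a central idempotent of $T$.

The left action $\rho c_{A,M}$ makes $M$ an $A$-bimodule. As $A$ is
commutative, this bimodule is a right $T$-module under
$\tau=\rho(\rho R_{M,A}\ot\id)$, and $\tau$ restricts to $\rho$ on the
subalgebra $\one\ot A$. The morphism $P_M$ is the action of $e$, so it is an
idempotent module endomorphism.

Let $N$ be an $A$-submodule of $M$. If $N$ is local, then
$\tau=\rho(\id\ot\mu)$ on $N\ot T$, and $P_M$ is the identity on $N$ because
$\mu e=u$. Conversely, suppose that $P_M$ is the identity on $N$. By
\eqref{central}, $\tau=\tau(\id\ot\delta\mu)$ on $N\ot T$. Hence $A\ot\one$ and
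$\one\ot A$ act on $N$ in the same way, which means that $N$ is local.
\end{proof}

\begin{proposition}\label{trace}
Suppose that $\B$ is integral. Then, for every $X\in\B$,
$$\Tr R_{X,A}=d\big((X\ot A)^0\big),$$
and this integer is divisible by $d(A)$.
\end{proposition}

\begin{proof}
For the free module $M=X\ot A$ we have
$$P_M=(\id_X\ot\mu)(R_{X,A}\ot\id_A)(\id_X\ot\delta).$$
Indeed, both sides are module endomorphisms of $X\ot A$, and by naturality of
$R$ they agree after composition with $\id_X\ot u$. Cyclicity of the trace now
gives
$$d(M^0)=\Tr P_M=\Tr\big((R_{X,A}\ot\id_A)(\id_X\ot\delta\mu)\big)
=\Tr\big(R_{X,A}(\id_X\ot t)\big),$$
where $t\in\End(A)$ is the partial trace of $\delta\mu\in\End(A\ot A)$ over the
second factor. The morphism $t$ is left $A$-linear, so it is a scalar, because
$A$ is connected. Moreover $\Tr t=\Tr(\delta\mu)=\Tr(\mu\delta)=d(A)$, whence
$t=\id_A$. This proves the formula, and the divisibility follows from (E1).
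\end{proof}

\subsection{A criterion for centralization}
The category $\B$ is again arbitrary. By Lemma \ref{integral}, if $d(A)$ is an
integer, then so is the dimension of every subobject of $A$.

\begin{theorem}\label{coprime}
Suppose that $m=d(A)$ is an integer. Let $X$ be a simple subobject of $A$ such
that $d(X)$ is prime to $m$. Then $X$ centralizes $A$.
\end{theorem}

\begin{proof}
Replacing $\B$ by $\langle A\rangle$, we may assume that $\B$ is integral. By
Proposition \ref{trace}, there is an integer $\ell$ with
$$\Tr R_{X,A}=d\big((X\ot A)^0\big)=m\ell,\qquad 0\le\ell\le d(X).$$
The inclusion $X\subseteq A$ induces a nonzero module morphism $X\ot A\to A$.
Since $A$ is a simple local module and $\B_A$ is semisimple, we have
$\ell\ge1$.

As $X$ is simple, the map $Y\mapsto\Tr R_{X,Y}/d(X)$ is a ring homomorphism
from the Grothendieck ring of $\B$ to $k$ \cite[Proposition 8.13.11]{EGNO}. Its
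values are algebraic integers, so $d(X)$ divides $m\ell$. By the coprimality
assumption $d(X)$ divides $\ell$, and therefore $\ell=d(X)$. Thus $X\ot A$ is
local, and (E2) applies.
\end{proof}

\begin{corollary}\label{primepower}
Suppose that $d(A)=p^a$, where $p$ is prime and $a\ge1$. Then $A$ contains a
permutation subalgebra different from $\one$.
\end{corollary}

\begin{proof}
The unit object occurs once in $A$, and $p$ divides $d(A)$. Hence $A$ has a
simple subobject $X\not\simeq\one$ of dimension prime to $p$. By Theorem
\ref{coprime}, $X$ is contained in $A\cap\langle A\rangle'$. This subalgebra is
connected \'etale by (E3), and it centralizes itself.
\end{proof}

\begin{remark}
Using (E1) and (E4), the corollary may be applied repeatedly. Every connected
\'etale algebra of prime power dimension, in any braided fusion category, thus
has a chain of \'etale subalgebras
$\one=A_0\subseteq A_1\subseteq\dots\subseteq A_r=A$ such that $A_{i+1}$ is a
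permutation algebra in $\B^0_{A_i}$.
\end{remark}

\section{Classification}\label{classification}

Two simple objects $X$ and $X'$ of $\C$ lie in the same \emph{double coset} of
$\D$ if $X'$ occurs in $Y\ot X\ot Y'$ for some $Y,Y'\in\D$. We begin with the
elementary properties of the inclusions \eqref{model}.

\begin{lemma}\label{type}
Let $\D\subseteq\C$ be of type $(\Gamma,\Lambda)$.
\begin{enumerate}
\item $\C$ is weakly group-theoretical if and only if $\D$ is.
\item The double cosets of $\D$ in $\C$ are in bijection with those of
$\Lambda$ in $\Gamma$.
\item The fusion subcategories between $\D$ and $\C$ are in bijection with the
subgroups between $\Lambda$ and $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The categories $\C$ and $\D$ are Morita equivalent to $\E$ and
$\E_\Lambda$, which are group extensions of the same category $\E_1$.

(2) Since $Q\in\E_\Lambda$, a simple $Q$-bimodule is supported on a single
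double coset $\Lambda g\Lambda$, which depends only on its double coset in
$\C$. The bimodules $Q\ot X\ot Q$ show that every $\Lambda g\Lambda$ occurs.
Suppose that the simple bimodules $W$ and $W'$ are supported on the same double
coset, and choose simple subobjects $X\subseteq W$ and $X'\subseteq W'$ in
$\E$. As the grading is faithful, there is a simple $Y'\in\E_\Lambda$ such that
$Y=X'\ot(X\ot Y')^*$ lies in $\E_\Lambda$. Then $X'\subseteq Y\ot X\ot Y'$. So
$W'$, which is a quotient of $Q\ot X'\ot Q$, occurs in
$$Q\ot Y\ot W\ot Y'\ot Q\simeq(Q\ot Y\ot Q)\ot_QW\ot_Q(Q\ot Y'\ot Q).$$

(3) By (2), an intermediate subcategory consists of all bimodules supported on
some union $S$ of double cosets. The product of $Q\ot X\ot Q$ and $Q\ot Y\ot Q$
contains $X\ot Y$, so $S$ is a subgroup. Conversely, every intermediate
subgroup defines a fusion subcategory in this way.
\end{proof}

\begin{proposition}\label{reconstruction}
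Suppose that $A=A_\D$ is a permutation algebra, and let $\Gamma$ and $\Omega$
be as in Lemma \ref{permutation}. Then $\D\subseteq\C$ is of type
$(\Gamma,\Lambda)$, where $\Lambda$ is the stabilizer of a point of $\Omega$.
\end{proposition}

\begin{proof}
Identify $\langle A\rangle\subseteq\Z(\C)$ with $\Rep\Gamma$, and consider its
regular algebra $k^\Gamma$. By (E5), the category $\Z(\C)^0_{k^\Gamma}$ has a
Lagrangian algebra, of dimension $\FPdim\C/|\Gamma|$. By (E1) and (E4), this is
a Lagrangian algebra $L'$ of $\Z(\C)$ containing $k^\Gamma$. Let $\M$ and $\E$
correspond to $L'$ as in Subsection \ref{algebraAD}, and identify $\Z(\C)$ with
$\Z(\E)$.

For $V\in\Rep\Gamma$ we have
$$\dim\Hom_\E(V,\one)=\dim\Hom_{\Z(\E)}(V,L')\ge
\dim\Hom_\Gamma(V,k^\Gamma)=\dim V.$$
So the forgetful functor $\Z(\E)\to\E$ maps $\Rep\Gamma$ to $\vect$. By
\cite[Proposition 2.9(i)]{ENO2} and its proof, $\E$ has a faithful
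$\Gamma$-grading such that, for $X\in\E_g$ and $V\in\Rep\Gamma$, the central
structure $X\ot V\to V\ot X$ is given by the action of $g$ on $V$.

\medbreak The bimodule endofunctor $M\mapsto M\ot A$ of $\M$ is therefore
isomorphic to $M\mapsto k^\Omega\ot M$, compatibly with the algebra structures.
The left $\E$-module structure of the second functor is given by the action of
$\Gamma$, and its right $\C$-module structure is the trivial one. Under this
isomorphism, $\id_M\ot\varepsilon|_A$ becomes a natural transformation
$$\eta_M:k^\Omega\ot M\to M.$$
For simple $M$, this amounts to an algebra homomorphism $k^\Omega\to k$, that
is, to evaluation at a point $f(M)\in\Omega$.

Since $\eta$ is induced by a morphism of $\C$, it is a morphism of left
$\E$-module functors. For simple objects $M$ and $N$ of $\M$, this gives
\begin{equation}\label{equivariant}
f(N)=g\cdot f(M)\quad\text{whenever }N\subseteq X\ot M,\ X\in\E_g.
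\end{equation}
On the other hand, $\varepsilon|_A$ commutes with $W\in\C$ if and only if
$\eta_{M\ot W}=\eta_M\ot\id_W$ for all $M$. By Lemma \ref{recover},
\begin{equation}\label{describeD}
W\in\D\iff f(N)=f(M)\text{ for all simple }M,N\text{ with }N\subseteq M\ot W.
\end{equation}

\medbreak Fix a simple object $M_0\in\M$. Let $\Lambda$ be the stabilizer of
$f(M_0)$, and let $Q\in\E$ be the internal endomorphism algebra of $M_0$. It is
connected and separable, and $\Hom_\E(X,Q)\simeq\Hom_\M(X\ot M_0,M_0)$. So
$Q\in\E_\Lambda$, by \eqref{equivariant}. The functor
$\underline{\Hom}(M_0,-)$ identifies $\M$ with the category of right
$Q$-modules in $\E$, and $M_0$ with $Q$ \cite{O1}. Again by
\eqref{equivariant}, a simple module $N$ is supported on the coset
$\{g:\ g\cdot f(M_0)=f(N)\}$ of $\Lambda$.

As $\M$ is invertible, we get a tensor equivalence $\C\simeq{}_Q\E_Q$ under
which $W$ acts on $\M$ by $-\ot_QW$. If $W\in\D$, then \eqref{describeD} shows
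that $W=Q\ot_QW$ is supported on $\Lambda$. Conversely, suppose that $W$ is
supported on $\Lambda$. For simple $M$, the quotient $M\ot_QW$ of $M\ot W$ is
supported on the same coset as $M$, so $W\in\D$. Hence $\D$ corresponds to
${}_Q(\E_\Lambda)_Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Since $\D$ is maximal, the only \'etale subalgebras of $A_\D$ are $\one$
and $A_\D$. By \eqref{index} and Corollary \ref{primepower}, $A_\D$ is a
permutation algebra. Proposition \ref{reconstruction} applies, and $\Gamma$ is
primitive by Lemma \ref{type}(3).

(2) Let $\D\subseteq\widetilde\D\subseteq\C$. Then
$A_{\widetilde\D}\subseteq A_\D$, so $[\C:\widetilde\D]$ is an integer by Lemma
\ref{integral}. The algebraic integer
$[\widetilde\D:\D]=[\C:\D]/[\C:\widetilde\D]$ is then an integer too. Both
indices are therefore powers of $p$, and it follows that any maximal chain from
$\D$ to $\C$ has the required property.

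(3) This follows from (1), (2) and Lemma \ref{type}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $m=[\C:\D]>1$. By Lemma \ref{cosets} in the Appendix,
$\dim\End(A_\D)\le2$. Hence $A_\D=\one\oplus X$, where $X$ is simple of
dimension $m-1$. Theorem \ref{coprime} shows that $A_\D$ is a permutation
algebra, and the theorem follows from Proposition \ref{reconstruction} and
Lemma \ref{type}.
\end{proof}

\begin{remark}
(i) Every primitive group of prime power degree occurs in Theorem \ref{main},
as the inclusions $\vect_\Lambda\subseteq\vect_\Gamma$ show. A minimal normal
subgroup of such a group is either an elementary abelian $p$-group or a power
of a nonabelian simple group with a proper subgroup of $p$-power index. These
simple groups are listed in \cite{Gu}. Our proofs do not use this list, nor the
classification of finite simple groups.

(ii) By \cite[Proposition 4.5]{ENO2}, the category $\C$ in Theorem \ref{main}
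is solvable if and only if $\D$ is solvable and the primitive groups attached
to the steps of the chain are solvable.

(iii) Theorem \ref{main}(1) does not extend to all integer indices. The
inclusion $\vect\subseteq\Rep\mathbb A_5$ is maximal of index $60$, whereas a
primitive group with trivial stabilizer has prime order. The Fibonacci category
shows that the index must be assumed to be an integer in Theorem \ref{two}.
\end{remark}

\section{Products of fusion subcategories}\label{products}

If $\Rep\Gamma$ is a Tannakian subcategory of a braided fusion category $\B$,
we write $\B_\Gamma=\B_{k^\Gamma}$ for the de-equivariantization. It is an
image of $\B$, and $\B$ is a $\Gamma$-equivariantization of it
\cite[Section 4]{DGNO}. Thus $\B$ is weakly group-theoretical if and only if
$\B_\Gamma$ is.

\begin{lemma}\label{lift}
Let $F:\cS\to\T$ be a braided tensor functor between braided fusion categories.
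If $\T$ is weakly group-theoretical, then so is $\cS$.
\end{lemma}

\begin{proof}
We may replace $\T$ by the image of $F$. Let $B\in\cS$ be the image of $\one$
under the right adjoint of $F$, with counit $\pi:F(B)\to\one$. Then $B$ is a
connected \'etale algebra and $\cS_B\simeq\T$ \cite[Lemma 3.5]{DMNO}. For
$X\in\cS$, adjunction and duality show that
$\varphi\mapsto(\id\ot\pi)F(\varphi)$ is injective on $\End(X\ot B)$. By
naturality of the braiding of $\T$, this map takes the same value on $R_{X,B}$
and on the identity. So $B$ centralizes $\cS$.

By Lemma \ref{permutation}, $B$ is a subalgebra of the regular algebra of a
Tannakian subcategory $\Rep\Gamma\subseteq\cS'$. The functor $-\ot_Bk^\Gamma$
exhibits $\cS_\Gamma$ as an image of $\cS_B\simeq\T$. Hence $\cS_\Gamma$ and
$\cS$ are weakly group-theoretical.
\end{proof}

\begin{lemma}\label{centralizer}
If $\D\subseteq\C$ is weakly group-theoretical, then so is the centralizer
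$\langle A_\D\rangle'\subseteq\Z(\C)$.
\end{lemma}

\begin{proof}
Suppose that $Z$ centralizes $A=A_\D$. By naturality of $\sigma_{Z,-}$,
$$(\id_Z\ot\varepsilon)\sigma_{A,Z}=(\id_Z\ot\varepsilon)\sigma_{Z,A}^{-1}
=\varepsilon\ot\id_Z.$$
So the underlying object of $Z$ lies in $\D$, by Lemma \ref{recover}.
Restricting half-braidings, we get a braided tensor functor
$\langle A\rangle'\to\Z(\D)$, to which Lemma \ref{lift} applies.
\end{proof}

\begin{lemma}\label{both}
Let $\cS$ be a fusion subcategory of a non-degenerate braided fusion category
$\B$. If $\cS$ and $\cS'$ are weakly group-theoretical, then so is $\B$.
\end{lemma}

\begin{proof}
Recall that $\T''=\T$ and $\FPdim\T\,\FPdim\T'=\FPdim\B$ for every fusion
subcategory $\T\subseteq\B$ \cite[Theorems 3.10 and 3.14]{DGNO}. Let $\T$ be
generated by $\cS$ and $\cS'$. It is an image of $\cS\boxtimes\cS'$, so it is
weakly group-theoretical. The category $\T'=\cS'\cap\cS$ is symmetric, and by
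\cite{De} it has a Tannakian subcategory $\Rep\Gamma$ of index at most $2$.
Then $\T$ has index $1$ or $2$ in $\U=(\Rep\Gamma)'$, so $\U$ is weakly
group-theoretical by Theorem \ref{main}. Finally, $\B_\Gamma$ is
$\Gamma$-graded with trivial component $\U_\Gamma$
\cite[Proposition 4.56]{DGNO}. Therefore $\B_\Gamma$ and $\B$ are weakly
group-theoretical.
\end{proof}

\begin{proposition}\label{commuting}
Let $\D_i\subseteq\C_i$, $i=1,2$, be weakly group-theoretical fusion
subcategories. Suppose that $A_{\D_1}$ and $A_{\D_2}$ centralize each other
under some braided equivalence $\Z(\C_1)\simeq\Z(\C_2)$. Then $\C_1$ is weakly
group-theoretical.
\end{proposition}

\begin{proof}
Let $\cS=\langle A_{\D_1}\rangle$. By Lemma \ref{centralizer}, both $\cS'$ and
$\cS\subseteq\langle A_{\D_2}\rangle'$ are weakly group-theoretical. Now apply
Lemma \ref{both} to $\Z(\C_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
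Put $A_i=A_{\D_i}\subseteq L$. Since $\C=\D_1\D_2$, we have
$$\FPdim\C\,\FPdim(\D_1\cap\D_2)=\FPdim\D_1\,\FPdim\D_2$$
by \cite[Lemma 3.38]{DGNO}. In other words, $[\C:\D_1\cap\D_2]=d(A_1)d(A_2)$.

The multiplication of the commutative algebra $L$ restricts to an algebra
morphism $\nu:A_1\ot A_2\to L$. Its image is a quotient of a separable algebra,
so it is an \'etale subalgebra of $L$. This subalgebra contains $A_1$ and
$A_2$, and therefore equals $A_\D$ for some $\D\subseteq\D_1\cap\D_2$. By
\eqref{index}, its dimension is at least $d(A_1)d(A_2)$. Hence $\nu$ is a
monomorphism. Commutativity of $L$ gives $\nu R_{A_1,A_2}=\nu$, so that
$R_{A_1,A_2}=\id$. We conclude by Proposition \ref{commuting}.
\end{proof}

\begin{corollary}\label{extension}
The class of weakly group-theoretical fusion categories is closed under
extensions, in the sense of the exact sequences of \cite{BN1,EG}.
\end{corollary}

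\begin{proof}
By \cite[Theorem 4.1]{G}, the middle term of an exact sequence is Morita
equivalent to a fusion category $\D_1\D_2$, where $\D_1$ and $\D_2$ are Morita
equivalent to the outer terms.
\end{proof}

\begin{corollary}\label{coprimeindex}
Let $\C_1$ and $\C_2$ be Morita equivalent fusion categories. Suppose that they
have weakly group-theoretical fusion subcategories $\D_1$ and $\D_2$,
respectively, whose indices $m_1$ and $m_2$ are coprime integers. Then $\C_1$
is weakly group-theoretical.
\end{corollary}

\begin{proof}
Identify the two centers, put $A_i=A_{\D_i}$, and work in the integral category
$\langle A_1\oplus A_2\rangle$. By Proposition \ref{trace}, the integer
$\Tr R_{A_1,A_2}=\Tr R_{A_2,A_1}$ is divisible by $m_1$ and by $m_2$. It is the
dimension of the local part of the $A_2$-module $A_1\ot A_2$, which contains
$A_2$. So it equals $m_1m_2$, and the whole module is local. Now use (E2) and
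Proposition \ref{commuting}.
\end{proof}

\section{Applications to semisimple Hopf algebras}\label{applications}

Let $H$ be a semisimple Hopf algebra. The fusion categories $\Rep H$ and
$\Corep H=\Rep H^*$ are Morita equivalent \cite{O1}, so $H$ is weakly
group-theoretical if and only if $H^*$ is. A Hopf subalgebra $K$ gives a fusion
subcategory $\Corep K\subseteq\Corep H$ of index $[H:K]=\dim H/\dim K$. The
index of a quotient Hopf algebra is defined by the same formula.

\begin{theorem}\label{hopf}
A semisimple Hopf algebra $H$ is weakly group-theoretical in each of the
following cases.
\begin{enumerate}
\item $H$ has a weakly group-theoretical Hopf subalgebra or quotient of prime
power index.
\item The action of $G(H)\times G(H)$ by left and right multiplication is
transitive on the simple subcoalgebras of dimension $>1$.
\item $H=K_1K_2$, where $K_1$ and $K_2$ are weakly group-theoretical Hopf
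subalgebras.
\item There is an exact sequence $k\to K\to H\to\overline H\to k$ in which $K$
and $\overline H$ are weakly group-theoretical.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Theorem \ref{main} to $\Corep H$ or to $\Rep H$. In case (2),
either $H=kG(H)$ or the pointed subcategory $\Corep kG(H)$ has two double
cosets, and Theorem \ref{two} applies. In case (3) the multiplication
$K_1\ot K_2\to H$ is a surjective comodule map, so $\Corep H$ is the product of
$\Corep K_1$ and $\Corep K_2$, and Theorem \ref{product} applies. In case (4)
the comodule categories form an exact sequence \cite{BN1}, and we use Corollary
\ref{extension}.
\end{proof}

Case (1) covers every $H$ with a commutative, cocommutative or triangular Hopf
subalgebra of prime power index. It covers every semisimple biproduct $R\#K$ in
which $K$ is weakly group-theoretical and $\dim R$ is a prime power. By
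\cite[Theorem 1.6]{ENO2}, it also covers every $H$ of dimension $p^aq^br^c$,
with $p,q,r$ prime, that has a Hopf subalgebra of dimension $p^aq^b$. Case (2),
applied to $H^*$, covers the Hopf algebras with a single irreducible
representation of dimension $>1$, considered in \cite{A}.

The word ``weakly'' cannot be deleted from the conclusion, even if it is
deleted from the hypothesis of (1): the examples in \cite{nik} have a
group-theoretical quotient of index $2$.

\medbreak Theorem \ref{main} also gives a normality criterion, which contains
the one in \cite{KM}.

\begin{corollary}
Let $K\subseteq H$ be a Hopf subalgebra of prime index $p$, and suppose that
$\dim K$ is prime to $p-1$. Then $K$ is normal, and there is a cocentral exact
sequence $k\to K\to H\to k\mathbb Z_p\to k$.
\end{corollary}

\begin{proof}
The inclusion $\Corep K\subseteq\Corep H$ is maximal, so it is of type
$(\Gamma,\Lambda)$ with $\Gamma$ primitive of degree $p$. The order of
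$\Lambda$ divides $\dim K=|\Lambda|\FPdim\E_1$. A Sylow $p$-subgroup $P$ of
$\Gamma$ has order $p$ and is its own centralizer. Hence $[N_\Gamma(P):P]$
divides both $p-1$ and $|\Lambda|$, so that $N_\Gamma(P)=P$. By Burnside's
transfer theorem, $P$ has a normal complement. This is an intransitive normal
subgroup of a primitive group, so it is trivial.

Thus $\Gamma=\mathbb Z_p$ and $Q\in\E_1$. It follows that $\Corep H$ is
faithfully $\mathbb Z_p$-graded with trivial component $\Corep K$, which is
equivalent to the assertion; see \cite[Theorem 3.8]{GN}.
\end{proof}

Finally, Theorem \ref{hopf} and Corollary \ref{coprimeindex} restrict a
possible counterexample to the general question.

\begin{corollary}
Suppose that there is a semisimple Hopf algebra that is not weakly
group-theoretical, and let $H$ be one of least dimension. Then $H$ and all its
twists are simple, and $H$ is not a product of two proper Hopf subalgebras.
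Among the indices of the proper Hopf subalgebras of $H$ and of $H^*$, none is a
prime power and no two are coprime. \qed
\end{corollary}

\section{Appendix: Double cosets and endomorphisms}

We keep the notation of Subsection \ref{algebraAD}. For spherical $\C$, the
following lemma can also be derived from the relation between $L$ and the
Grothendieck ring of $\C$ given in \cite[Section 2]{O2}. The proof below needs
no pivotal structure.

\begin{lemma}\label{cosets}
The dimension of $\End_{\Z(\C)}(A_\D)$ is at most the number of double cosets
of $\D$ in $\C$.
\end{lemma}

\begin{proof}
For $X\in\C$, let $\pi_X:L\to X\ot X^*$ correspond by duality to
$(\id_X\ot\varepsilon)\sigma_{L,X}:L\ot X\to X$. Let $N\subseteq L$ be the
intersection, in $\C$, of the kernels of all the $\pi_X$. The identity
$$\sigma_{L,Y\ot X}=(\id_Y\ot\sigma_{L,X})(\sigma_{L,Y}\ot\id_X)$$
shows that $\sigma_{L,Y}$ maps $N\ot Y$ into $Y\ot N$, and it does so
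isomorphically because the two objects have the same dimension. So $N$ is a
subobject of $L$ in $\Z(\C)$. It is annihilated by $\varepsilon=\pi_\one$,
whence $N=0$ by \eqref{adjunction}.

Put $A=A_\D$. By adjunction and semisimplicity,
$$\dim\End_{\Z(\C)}(A)=\dim\Hom_{\Z_\D(\C)}(A,\one)
=\dim\Hom_{\Z_\D(\C)}(\one,A).$$
To a morphism $h:\one\to A$ in $\Z_\D(\C)$ we attach the natural endomorphism
$$\widehat h_X=(\id_X\ot\varepsilon)\,\sigma_{A,X}\,(h\ot\id_X),
\qquad X\in\C,$$
of the identity functor of $\C$. The map $h\mapsto\widehat h$ is linear, and it
is injective because $N=0$. Both $h$ and $\varepsilon|_A$ are morphisms in
$\Z_\D(\C)$, so that
$$\widehat h_{Y\ot X\ot Y'}=\id_Y\ot\widehat h_X\ot\id_{Y'},
\qquad Y,Y'\in\D.$$
Hence the scalar by which $\widehat h$ acts on a simple object depends only on
its double coset, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

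\bibitem{A} \textsc{V. A. Artamonov}, \emph{Semisimple finite-dimensional Hopf
algebras}, Mat. Sb. \textbf{198} (2007), 3--28.

\bibitem{BN1} \textsc{A. Brugui\`eres} and \textsc{S. Natale}, \emph{Exact
sequences of tensor categories}, Int. Math. Res. Not. \textbf{2011} (2011),
5644--5705.

\bibitem{BN2} \textsc{A. Brugui\`eres} and \textsc{S. Natale}, \emph{Central
exact sequences of tensor categories, equivariantization and applications},
J. Math. Soc. Japan \textbf{66} (2014), 257--287.

\bibitem{DMNO} \textsc{A. Davydov}, \textsc{M. M\"uger}, \textsc{D. Nikshych}
and \textsc{V. Ostrik}, \emph{The Witt group of non-degenerate braided fusion
categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem{DNO} \textsc{A. Davydov}, \textsc{D. Nikshych} and \textsc{V. Ostrik},
\emph{On the structure of the Witt group of braided fusion categories},
Selecta Math. (N.S.) \textbf{19} (2013), 237--269.

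\bibitem{De} \textsc{P. Deligne}, \emph{Cat\'egories tensorielles}, Mosc. Math.
J. \textbf{2} (2002), 227--248.

\bibitem{DPW} \textsc{J. Dong}, \textsc{S. Palcoux} and \textsc{K. Wang},
\emph{Grothendieck rings of near-Tambara--Yamagami fusion categories}, preprint
\texttt{arXiv:2610.35574} (2026).

\bibitem{DGNO} \textsc{V. Drinfeld}, \textsc{S. Gelaki}, \textsc{D. Nikshych}
and \textsc{V. Ostrik}, \emph{On braided fusion categories I}, Selecta Math.
(N.S.) \textbf{16} (2010), 1--119.

\bibitem{EG} \textsc{P. Etingof} and \textsc{S. Gelaki}, \emph{Exact sequences
of tensor categories with respect to a module category}, Adv. Math.
\textbf{308} (2017), 1187--1208.

\bibitem{EGNO} \textsc{P. Etingof}, \textsc{S. Gelaki}, \textsc{D. Nikshych}
and \textsc{V. Ostrik}, \emph{Tensor categories}, Math. Surveys Monogr.
\textbf{205}, Amer. Math. Soc., 2015.

\bibitem{ENO1} \textsc{P. Etingof}, \textsc{D. Nikshych} and
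\textsc{V. Ostrik}, \emph{On fusion categories}, Ann. of Math. (2) \textbf{162}
(2005), 581--642.

\bibitem{ENO2} \textsc{P. Etingof}, \textsc{D. Nikshych} and
\textsc{V. Ostrik}, \emph{Weakly group-theoretical and solvable fusion
categories}, Adv. Math. \textbf{226} (2011), 176--205.

\bibitem{G} \textsc{S. Gelaki}, \emph{Exact factorizations and extensions of
fusion categories}, J. Algebra \textbf{480} (2017), 505--518.

\bibitem{GN} \textsc{S. Gelaki} and \textsc{D. Nikshych}, \emph{Nilpotent
fusion categories}, Adv. Math. \textbf{217} (2008), 1053--1071.

\bibitem{Gu} \textsc{R. Guralnick}, \emph{Subgroups of prime power index in a
simple group}, J. Algebra \textbf{81} (1983), 304--311.

\bibitem{KO} \textsc{A. Kirillov, Jr.} and \textsc{V. Ostrik}, \emph{On a
$q$-analogue of the McKay correspondence and the ADE classification of
$\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171}
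(2002), 183--227.

\bibitem{KM} \textsc{T. Kobayashi} and \textsc{A. Masuoka}, \emph{A result
extended from groups to Hopf algebras}, Tsukuba J. Math. \textbf{21} (1997),
55--58.

\bibitem{Na1} \textsc{S. Natale}, \emph{Hopf algebra extensions of group
algebras and Tambara-Yamagami categories}, Algebr. Represent. Theory
\textbf{13} (2010), 673--691.

\bibitem{Na2} \textsc{S. Natale}, \emph{Extensions of tensor categories by
finite group fusion categories}, \texttt{arXiv:1808.09581} (2018).

\bibitem{Na3} \textsc{S. Natale}, \emph{On the notion of exact sequence: from
Hopf algebras to tensor categories}, \texttt{arXiv:2003.12420} (2020).

\bibitem{nik} \textsc{D. Nikshych}, \emph{Non-group-theoretical semisimple Hopf
algebras from group actions on fusion categories}, Selecta Math. (N.S.)
\textbf{14} (2008), 145--161.

\bibitem{O1} \textsc{V. Ostrik}, \emph{Module categories, weak Hopf algebras
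and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.

\bibitem{O2} \textsc{V. Ostrik}, \emph{Pivotal fusion categories of rank 3},
with an appendix written jointly with D. Nikshych, Mosc. Math. J. \textbf{15}
(2015), 373--396.

\end{thebibliography}

\end{document}
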